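# A short elementary proof of Huguin's theorem on unicritical polynomials with rational multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huguin proved that a unicritical polynomial whose multipliers are all rational is a power map or a Chebyshev map. The known proofs use either computer algebra and a Fermat-type descent, or arithmetic equidistribution and a theorem of Zdunik. We give a short self-contained proof. Its tools are the inequality of arithmetic and geometric means, Hurwitz's theorem, and the fact that a rational algebraic integer is an integer.

## 1. Introduction

Write $f^n$ for the $n$th iterate of a complex polynomial $f$. The *multiplier* of a point $x$ of exact period $m$ is $(f^m)'(x)$. It is constant along the cycle and invariant under affine conjugacy. Whenever $f^n(x)=x$, the number $(f^n)'(x)$ is a power of the multiplier of $x$.

A polynomial of degree $d\ge2$ is *unicritical* if it has exactly one critical point in $\mathbb C$. Equivalently, it is affinely conjugate to $z^d+c$ for some $c\in\mathbb C$.

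**Theorem** (Huguin [H1]). *A unicritical polynomial whose multipliers are all rational is affinely conjugate to a power map $z^d$ or to the Chebyshev map $z^2-2$.*

### Previous proofs

The theorem was motivated by Milnor's conjecture [M1] that power maps, Chebyshev maps and flexible Lattès maps are the only rational maps whose multipliers are all integers. I know of two earlier routes to it.

1. **Multiplier polynomials and descent.** The original proof (see the arXiv version of [H1]) uses dynatomic and multiplier polynomials, and treats $d=2$, $d=3$ and $d\ge4$ separately. The case $d\ge4$ is short. The case $d=3$ uses a discriminant computed by machine. In the hardest case, $d=2$, a machine computation of the period-4 discriminant leads to the equation $x^3+y^3=4z^3$. This is solved by infinite descent in the Eisenstein integers.

2. **Equidistribution.** Huguin [H2] later classified all rational maps whose multipliers lie in a number field. That proof rests on the equidistribution of points of small height, Zdunik's theorem on characteristic exponents, and McMullen's rigidity theorem. The further extensions by Ji, Xie and Zhang [JXZ] and by Zhang [Z] also use arithmetic equidistribution.

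Milnor's conjecture itself was proved by Ji and Xie [JX], and their proof was simplified in [BGHR]. Those arguments need the multipliers to lie in a discrete ring, so they do not cover $\mathbb Q$.

### What is new

The new contribution is a proof of the full theorem that needs no multiplier polynomials, machine computation, Diophantine equations, equidistribution or ergodic theory.

We first conjugate the map to $tz^d+1-t$ with $t>1$ rational. We then look at the product of the points of a cycle. Along cycles with rational multiplier, this product decays exponentially with the length (Lemma 2). Along a suitable sequence of cycles that linger near the fixed point $1$, it has a nonzero limit (Lemma 3), unless the map is $2z^2-1$.

Two ideas come from [H2]: approximating a repelling point by long cycles, and using that Galois conjugate cycles share a rational multiplier. Cycles like those of Lemma 3 also appear in [JX] and [BGHR]. The period-3 identities in Lemma 1 are classical (compare [Mo]), and the integrality argument in Lemma 2 is standard (compare [M2]).

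The new step is the convexity estimate in Lemma 2. Together with the normal form, it replaces both the equidistribution theorem and Zdunik's theorem.

The proof uses cycles of arbitrarily large period. It therefore does not give the additional fact, shown in [H1], that periods at most $4$ suffice. The separate result of [H1] on cubic polynomials with symmetries is not considered here.

## 2. A normal form

**Lemma 1.** *Suppose that $h(z)=z^d+c$, with $c\ne0$, has only rational multipliers. Then $h$ is affinely conjugate to $tz^d+1-t$ for some rational $t>1$.*

*Proof.* Let $\alpha_1,\dots,\alpha_d$ be the roots of $h(z)-z$, listed with multiplicity. The numbers $t_i=\alpha_i^{d-1}=h'(\alpha_i)/d$ are rational, and $\alpha_i(1-t_i)=c$. Hence $\alpha_i\neq0$, $t_i\ne1$, and
$$h(\alpha_iz)/\alpha_i=t_iz^d+1-t_i .$$
It suffices to show that some $t_i$ exceeds $1$. We have
$$\sum_{i=1}^d\frac1{1-t_i}=\frac1c\sum_{i=1}^d\alpha_i=\begin{cases}0&\text{if } d\ge3,\\ 1/c&\text{if } d=2.\end{cases}$$
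If all $t_i$ were less than $1$, this sum would be positive. So it remains only to show that $c<0$ when $d=2$.

Let $d=2$. The fixed points $\alpha_i=t_i$ are rational, and hence so is $c$. Put $y=h(x)$ and $z=h(y)$. Since $h(b)-h(a)=(b-a)(a+b)$, we have
$$h^3(x)-x=(y-x)\,Q(x),\qquad Q(x)=1+(x+y)+(x+y)(y+z).$$
Choose a complex root $x$ of the sextic polynomial $Q$. It is not a fixed point, because fixed points are real and satisfy $Q(x)=1+2x+4x^2>0$. So $x,y,z$ form a cycle of period $3$. Their elementary symmetric functions $e_1,e_2,e_3$ satisfy
$$\begin{aligned}
0&=Q(x)=1+x+y+y^2+e_2=1+e_1-c+e_2,\\
e_1^2-2e_2&=x^2+y^2+z^2=e_1-3c,\\
e_1e_2-e_3&=(x+y)(y+z)(z+x)=\frac{z-y}{y-x}\cdot\frac{x-z}{z-y}\cdot\frac{y-x}{x-z}=1.
\end{aligned}$$
Substituting $e_2=c-1-e_1$ in the last two lines gives
$$c=-(e_1^2+e_1+2),\qquad e_3=1+c+ce_1 .$$
The multiplier $8e_3$ is rational and $c\neq0$, so $e_1$ is rational by the second equation. The first equation then gives $c<0$. ∎

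For the next two sections, fix integers $d\ge2$ and $p>q\ge1$, and put
$$t=p/q,\qquad s=1/t\in(0,1),\qquad f(z)=tz^d+1-t .$$
Then $f(1)=1$, and $z^d$ is a convex combination of $f(z)$ and $1$:
$$z^d=s\,f(z)+1-s. \tag{1}$$
Define $P_n(z)=z\,f(z)\cdots f^{n-1}(z)$. By the chain rule,
$$(f^n)'(z)=(dt)^n\,P_n(z)^{d-1}. \tag{2}$$

## 3. A rational multiplier forces a small product

**Lemma 2.** *There is a constant $\theta\in(0,1)$, depending only on $f$, with the following property. If $n\geq 1$, $f^n(x)=x\ne1$ and $(f^n)'(x)\in\mathbb Q$, then $|P_n(x)|\le\theta^n$.*

*Proof.* Consider the finite set
$$S=\{z\in\mathbb C\setminus\{1\}:\ f^n(z)=z,\ \ (f^n)'(z)=(f^n)'(x)\},$$
and let $N=|S|$. The set $S$ contains $x$. It is a union of cycles, so $f$ permutes it. It is defined by polynomial conditions with rational coefficients, so it consists of algebraic numbers and is stable under Galois conjugation.

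*Integrality.* In the coordinate $y=pz$, the map $f$ becomes
$$F(y)=\frac{y^d-b}{a},\qquad a=p^{d-2}q\in\mathbb Z,\quad b=p^{d-1}(p-q)\in\mathbb Z .$$
By induction, $F^n=M/m$, where $M\in\mathbb Z[y]$ is monic of degree $d^n$ and $m$ is a positive integer. Indeed, $F(M/m)=(M^d-bm^d)/(am^d)$.

For $z\in S$, the number $pz$ is a root of the monic polynomial $M(y)-my$, so it is an algebraic integer. Thus $\prod_{z\in S}(p-pz)$ is a nonzero algebraic integer. It is also rational, by Galois stability, so its modulus is at least $1$. That is,
$$\prod_{z\in S}|1-z|\ \ge\ p^{-N}. \tag{3}$$

*Convexity.* If $|z|>1$, then $|f(z)|\ge t|z|^d-(t-1)>|z|^d>|z|$. Hence every periodic point lies in the closed unit disc. For every $u\in\mathbb C$ we have the identity
$$|su+1-s|^2=s|u|^2+(1-s)-s(1-s)|1-u|^2 .$$
Taking $u=f(z)$ and using (1) gives
$$|z|^{2d}\le1-s(1-s)\,|1-f(z)|^2\qquad(z\in S). \tag{4}$$

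*Averaging.* Let $G=\big(\prod_{z\in S}|z|\big)^{1/N}$. Then
$$G^{2d}\ \le\ \frac1N\sum_{z\in S}|z|^{2d}\ \le\ 1-\frac{s(1-s)}{N}\sum_{z\in S}|1-z|^2\ \le\ 1-\frac{s(1-s)}{p^2}.$$
The first step is the AM–GM inequality. The second uses (4) and the fact that $f$ permutes $S$. The third is AM–GM combined with (3). So $G\le\theta$, where
$$\theta=\big(1-s(1-s)/p^2\big)^{1/(2d)}\in(0,1).$$

Finally, $|P_n|$ is constant on $S$ by (2). Since $f$ permutes $S$,
$$|P_n(x)|^N=\prod_{z\in S}|P_n(z)|=\prod_{k=0}^{n-1}\prod_{z\in S}|f^k(z)|=G^{nN}\le\theta^{nN}.\qquad ∎$$

## 4. Cycles whose product is not small

We use Hurwitz's theorem in its usual form. If holomorphic functions $\varphi_n$ converge locally uniformly on a domain to $\varphi\not\equiv0$, and $\varphi(w)=0$, then there are points $x_n\to w$ with $\varphi_n(x_n)=0$ for all large $n$.

**Lemma 3.** *Suppose that $(d,t)\ne(2,2)$. Then there are points $x_n\neq1$, defined for all large $n$, such that $f^{n+2}(x_n)=x_n$ and $P_{n+2}(x_n)$ converges to a nonzero limit.*

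*Proof.* The open half-plane $H=\{\operatorname{Re}z>1-t\}$ contains the closed right half-plane. On $H$, the function $sz+1-s$ has positive real part. Let $g(z)$ be its principal $d$th root. Then $g$ is holomorphic on $H$ and $f(g(z))=z$.

For $v=g(z)$ we have $|\arg v|<\pi/(2d)$, so $v,v^2,\dots,v^{d-1}$ have positive real parts. Hence $g$ maps $H$ into $H\setminus\{0\}$, and
$$|g(z)-1|=\frac{|v^d-1|}{|1+v+\dots+v^{d-1}|}\le s\,|z-1| .$$
The iterates of $g$ therefore satisfy $|g^k(z)-1|\le s^k|z-1|$. Since $\sum s^k<\infty$ and no factor vanishes, the product
$$\Pi(z)=\prod_{k\ge1}g^k(z)$$
converges locally uniformly on $H$ to a function without zeros.

Let $\zeta=e^{2\pi i/d}$. The number $s\zeta+1-s$ vanishes only if $\zeta=1-t$. This would force $\zeta=-1$ and $(d,t)=(2,2)$, which is excluded. So $s\zeta+1-s$ has a $d$th root $w\ne0$ with $|\arg w|\le\pi/d$. Then
$$w\in H,\qquad f(w)=\zeta,\qquad f^2(w)=1,$$
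and $w\neq1$ because $\zeta\ne1$.

The functions $f^2-g^n$ converge locally uniformly on $H$ to the nonzero polynomial $f^2-1$, which vanishes at $w$. By Hurwitz's theorem there are points $x_n\to w$ in $H$ such that
$$f^2(x_n)=g^n(x_n)$$
for all large $n$. Applying $f^n$ gives $f^{n+2}(x_n)=x_n$. Also $x_n\ne1$ for large $n$. The first $n+2$ points of the orbit of $x_n$ are
$$x_n,\quad f(x_n),\quad g^n(x_n),\quad g^{n-1}(x_n),\quad\dots,\quad g(x_n).$$
Therefore
$$P_{n+2}(x_n)=x_n\,f(x_n)\prod_{k=1}^n g^k(x_n)\ \longrightarrow\ w\,\zeta\,\Pi(w)\ne0.\qquad ∎$$

## 5. Proof of the theorem

Conjugate the polynomial to $z^d+c$. If $c=0$, it is a power map. Otherwise, by Lemma 1, it is conjugate to $f(z)=tz^d+1-t$ with $t>1$ rational.

Suppose that $(d,t)\ne(2,2)$, and take the points $x_n$ of Lemma 3. Each $(f^{n+2})'(x_n)$ is a power of a multiplier, so it is rational. Lemma 2 gives $|P_{n+2}(x_n)|\le\theta^{n+2}\to0$, which contradicts Lemma 3.

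Hence $f(z)=2z^2-1$, and this map is conjugate to $2f(z/2)=z^2-2$. ∎
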